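\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathbbol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\unit}{\mathbb{1}}

\begin{document}

\title{Convolution, Pairs and Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A short proof is given of the lifting theorem of Dongol, Hayes and
  Struth, by which the functions from a partial semigroup into a
  quantale form a quantale under convolution. The function space is
  exhibited as a homomorphic image of the powerset of a total
  semigroup of argument--value pairs. One calculation with suprema
  establishes this, and it replaces the separate calculations for
  associativity, distributivity, commutativity and units. The argument
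  also covers convolution over ternary relations and linear laws
  between two convolutions.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The laws of an algebra can be verified one at a time, or they can be
inherited all at once from an algebra in which they are evident. The
integers modulo $n$, for instance, form a ring because they are a
homomorphic image of the integers.

This article takes the second route for \emph{convolution}. Two
functions $f$ and $g$ from a partial semigroup $S$ into a quantale $Q$
have the product
\begin{equation*}
  (f\cdot g)\, x=\sum_{x=y\cdot z} f\, y\cdot g\, z .
\end{equation*}
Dongol, Hayes and Struth have shown that it turns the function space
$Q^S$ into a quantale, and that distributivity, commutativity and
units lift as well~\cite[Theorem~1]{DHS14} (see
also~\cite{DHS16}). Their theorem supplies the algebras of weighted
languages and relations, of separating conjunction and of the chop
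operator on intervals. Its proof, like those of later
extensions~\cite{DHS21,CDS21}, takes the laws in turn and rearranges
suprema for each of them.

Convolution consists of two steps. First, the pairs $(y,f\, y)$ and
$(z,g\, z)$ are multiplied componentwise. Second, the values of all
resulting pairs with the same first component are collected by a
supremum. The first step alone is an elementwise product of sets, for
which the quantale laws are evident. We show that the second step is a
homomorphism, which leaves no further calculation to be done.

This observation has the following consequences.
\begin{itemize}
\item The full lifting theorem follows from a single identity about a
  product of two factors. No supremum over threefold splittings is
  formed, and partiality enters at just one point. The proof uses only
  the definitions.
\item The same argument yields the more general lifting theorem for
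  ternary relations~\cite{DHS21}, including the case of several units.
\item Linear laws relating two convolutions, such as interchange laws,
  lift uniformly.
\end{itemize}

The theorem is not new, and the ingredients of our proof are
classical. It is well known that the supremum map makes every quantale
a quotient of its own powerset~\cite{Rosenthal90}; this is the
one-point case of our Lemma~\ref{lem:image}. Tensor products of
complete lattices can be built as quotients of powersets of cartesian
products~\cite{JT84}, and the lemma is an explicit quotient of that
kind. For values in the unit interval, argument--value pairs are known
as fuzzy points, and their semigroups have been studied by
Kim~\cite{Kim01}. Closest in purpose is the work of Harding, Walker
and Walker~\cite{HWW18}, who transfer equations from $2^S$ to $Q^S$
when $Q$ is a complete Heyting algebra with meet as multiplication.
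Our contribution is to base the whole lifting theorem, for arbitrary
$Q$, on the powerset of the semigroup of pairs. We do not know of an
earlier proof arranged in this way.

Section~\ref{sec:preliminaries} fixes the definitions.
Section~\ref{sec:quantales} contains the complete proof, followed by a
comparison with the known ones. Sections~\ref{sec:relations}
and~\ref{sec:bisemigroups} treat ternary relations and bi-semigroups,
and Section~\ref{sec:conclusion} concludes.

\section{Algebraic Preliminaries}\label{sec:preliminaries}

We use the notions and the notation of~\cite{DHS14}.

\paragraph{Semigroups.}
A \emph{partial semigroup} is a set $S$ with an associative
multiplication on $S_\bot=S\cup\{\bot\}$, where $\bot\notin S$ stands
for an undefined result and satisfies $x\cdot\bot=\bot=\bot\cdot x$
for all $x\in S_\bot$. It is \emph{commutative} if this multiplication
is, and a \emph{partial monoid} if the multiplication has a unit
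$1\in S$.

\paragraph{Quantales.}
A \emph{quantale} $(Q,\le,\cdot)$ is a complete lattice with an
associative multiplication that preserves arbitrary suprema in each
argument. We write $\sum$ and $\prod$ for suprema and infima, $+$ and
$\sqcap$ for their binary forms, and $0$ for $\sum\emptyset$. Using
preservation of suprema in one argument and then in the other gives
\begin{equation}\label{eq:dist}
  \Big(\sum U\Big)\cdot\Big(\sum V\Big)
  =\sum\{a\cdot b\mid a\in U,\ b\in V\}
\end{equation}
for all $U,V\subseteq Q$, empty or not. A quantale is
\emph{commutative} or \emph{unital} if its multiplication is
commutative or has a unit $1$. It is \emph{distributive} if its
lattice satisfies
\begin{equation}\label{eq:lattice}
  a\sqcap\sum_{i\in I}b_i=\sum_{i\in I}(a\sqcap b_i),\qquad
  a+\prod_{i\in I}b_i=\prod_{i\in I}(a+b_i).
\end{equation}

\section{Power Series Quantales}\label{sec:quantales}

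Let $S$ be a partial semigroup and $Q$ a quantale. The elements of
$Q^S$ are called \emph{power series}. They are ordered pointwise and
multiplied by convolution, in which $x$, $y$ and $z$ range over
$S$. If $S$ and $Q$ have units, then $\unit$ is the power series that
maps $1$ to $1$ and everything else to $0$.

Let $M=S_\bot\times Q$ be the direct product of the semigroups
$S_\bot$ and $Q$. It is an ordinary, total semigroup, with
$(y,a)(z,b)=(y\cdot z,a\cdot b)$. For $A,B\subseteq M$ we define the
set $AB\subseteq M$ and the power series $[A]\in Q^S$ by
\begin{equation*}
  AB=\{mn\mid m\in A,\ n\in B\},\qquad
  [A]\, x=\sum\{a\mid (x,a)\in A\}.
\end{equation*}
Pairs of the form $(\bot,a)$ may belong to $A$, but $[A]$ ignores them.

\begin{lemma}\label{lem:image}
  Every power series has the form $[A]$ for some $A\subseteq M$, and
  \begin{equation*}
    \Big[\bigcup_{i\in I}A_i\Big]=\sum_{i\in I}[A_i],\qquad
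    [AB]=[A]\cdot[B].
  \end{equation*}
\end{lemma}
\begin{proof}
  If $A$ is the graph of $f$, then $[A]=f$. The first identity holds
  at each point because the supremum of a union is the supremum of the
  suprema. For the second one, let $x\in S$. Then
  \begin{equation*}
    [AB]\, x
    =\sum\{a\cdot b\mid (y,a)\in A,\ (z,b)\in B,\ x=y\cdot z\}
    =\sum_{x=y\cdot z}[A]\, y\cdot[B]\, z .
  \end{equation*}
  The last step groups the terms by $y$ and $z$, which lie in $S$
  since $x\neq\bot$, and applies~\eqref{eq:dist} to each group.
\end{proof}

\begin{theorem}[\cite{DHS14}]\label{thm:lifting}
  For every partial semigroup $S$ and quantale $Q$, the power series
  form a quantale $(Q^S,\le,\cdot)$. It is distributive if $Q$ is, and
  commutative if $S$ and $Q$ are. It has unit $\unit$ if $S$ is a
  partial monoid and $Q$ is unital.
\end{theorem}
\begin{proof}
  Suprema and infima in $Q^S$ exist and are computed pointwise. So
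  $Q^S$ is a complete lattice, and it satisfies~\eqref{eq:lattice} if
  $Q$ does.

  Products of subsets of $M$ are formed elementwise and $M$ is
  associative. Hence
  \begin{equation*}
    (AB)C=A(BC),\qquad
    A\Big(\bigcup_{i\in I}B_i\Big)=\bigcup_{i\in I}AB_i,\qquad
    \Big(\bigcup_{i\in I}A_i\Big)B=\bigcup_{i\in I}A_iB.
  \end{equation*}
  If $S$ and $Q$ are commutative, then so is $M$, and $AB=BA$. If both
  have units, then $(1,1)$ is a unit of $M$, and $\{(1,1)\}$ is a unit
  for subsets, with $[\{(1,1)\}]=\unit$. By Lemma~\ref{lem:image},
  applying $[-]$ turns each of these identities into the corresponding
  law for arbitrary power series.
\end{proof}

For associativity, say, the last sentence reads as follows. If $A$,
$B$ and $C$ are the graphs of $f$, $g$ and $h$, then
$(f\cdot g)\cdot h=[(AB)C]=[A(BC)]=f\cdot(g\cdot h)$. The next example
shows why the lemma is stated for all subsets of $M$ and not just for
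graphs.

\begin{example}[Weighted Numbers]
  Let $S=(\mathbb{N},+)$ and let $Q$ be the unit interval under
  multiplication. The sets $A=\{(0,1),(1,\frac12)\}$ and
  $B=\{(0,\frac13),(1,1)\}$ are graphs of partial functions, whereas
  \begin{equation*}
    AB=\{(0,\tfrac13),(1,1),(1,\tfrac16),(2,\tfrac12)\}
  \end{equation*}
  has two pairs with first component $1$. Convolution replaces them at
  once by their maximum $(1,1)$. By Lemma~\ref{lem:image}, all such
  replacements in a longer product can wait until the end.\qed
\end{example}

Three other routes to Theorem~\ref{thm:lifting} are known to us. The
\emph{direct proof}~\cite{DHS14} needs four calculations with suprema:
for left distributivity, associativity, commutativity and a unit
law. Two more laws follow by duality. The longest calculation, for
which~\cite{DHS14} refers to the case of free monoids, is
\begin{align*}
  ((f\cdot g)\cdot h)\, x
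  &=\sum_{x=t\cdot w}\Big(\sum_{t=u\cdot v}f\, u\cdot g\, v\Big)\cdot h\, w
   =\sum_{x=(u\cdot v)\cdot w}(f\, u\cdot g\, v)\cdot h\, w\\
  &=\sum_{x=u\cdot(v\cdot w)}f\, u\cdot(g\, v\cdot h\, w)
   =\sum_{x=u\cdot t}f\, u\cdot\Big(\sum_{t=v\cdot w}g\, v\cdot h\, w\Big)
   =(f\cdot(g\cdot h))\, x .
\end{align*}
The one calculation in Lemma~\ref{lem:image} is shorter than this
chain alone, and it replaces all four. In exchange we need the
definitions of $M$ and $[-]$ and the identities between sets, which
involve neither the order of $Q$ nor definedness conditions.

The \emph{proof by monomials}, familiar from semigroup rings, checks
the laws on power series supported at a single point. It must first
show that convolution preserves suprema in both arguments, compute the
product of two monomials, and expand every power series into
monomials. In our proof, preservation of suprema is one of the
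inherited laws, and no extension from generators is needed.

The \emph{categorical proof} regards $Q^S$ as the tensor product of
$2^S$ and $Q$~\cite{JT84}, or as a case of Day's
convolution~\cite{Day70}. It is short only after the tensor product of
complete lattices, or the calculus of coends, has been developed, and
the abstract product must still be identified with convolution. We use
none of this theory.

\section{Power Series over Ternary Relations}\label{sec:relations}

The lifting theorem has been extended from partial semigroups to
ternary relations~\cite{DHS21}, which can be written as
multioperations $\odot:S\times S\to 2^S$~\cite{FJSZ21}. The proof
above needs only a change of notation to cover this case.

Extend $\odot$ to subsets by taking unions, and identify elements with
singletons. Then $\odot$ is \emph{associative} if
$(u\odot v)\odot w=u\odot(v\odot w)$ for all $u,v,w\in S$, and
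$E\subseteq S$ is a \emph{set of units} if $E\odot x=\{x\}=x\odot E$
for all $x\in S$. Convolution becomes
$(f\cdot g)\, x=\sum_{x\in y\odot z}f\, y\cdot g\, z$.

\begin{proposition}[\cite{DHS21}]\label{prop:relations}
  Let $\odot$ be an associative multioperation on $S$ and $Q$ a
  quantale. Then $Q^S$ is a quantale. It is distributive if $Q$ is,
  and commutative if $\odot$ and $Q$ are. If $E$ is a set of units and
  $Q$ is unital, then the function with value $1$ on $E$ and $0$
  elsewhere is a unit of $Q^S$.
\end{proposition}
\begin{proof}
  For $A,B\subseteq S\times Q$, define $[A]$ as before and put
  \begin{equation*}
    AB=\{(x,a\cdot b)\mid (y,a)\in A,\ (z,b)\in B,\ x\in y\odot z\}.
  \end{equation*}
  The proof of Lemma~\ref{lem:image} applies with $x\in y\odot z$ in
  place of $x=y\cdot z$. Both $(AB)C$ and $A(BC)$ consist of the pairs
  $(x,a\cdot b\cdot c)$ with $(u,a)\in A$, $(v,b)\in B$, $(w,c)\in C$
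  and $x\in u\odot v\odot w$. By its definition, the product of sets
  preserves unions in both arguments, is commutative if $\odot$ and
  $Q$ are, and has unit $E\times\{1\}$ in the unital case. Now apply
  $[-]$, and treat the lattice structure pointwise, as in
  Theorem~\ref{thm:lifting}.
\end{proof}

\begin{example}[Relations, Traces and Intervals]
  The partial semigroups of ordered pairs, of traces and of closed
  intervals under fusion do not in general have a single unit, so the
  units of their power series quantales are supplied separately
  in~\cite{DHS14}. Let $y\odot z$ be $\{y\cdot z\}$ if this product is
  defined and empty otherwise. The diagonal pairs, the one-state
  traces and the one-point intervals then form sets of units $E$, and
  each of the three unit power series is $[E\times\{1\}]$.\qed
\end{example}

\section{Power Series over Bi-Semigroups}\label{sec:bisemigroups}

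Suppose that $S$ carries two partial semigroup structures and the
complete lattice $Q$ two quantale structures, written $\circ$ and
$\bullet$ in both cases. Theorem~\ref{thm:lifting} then yields two
quantale structures on $Q^S$. As the map $[-]$ does not depend on the
multiplication, it also transports laws that mix the two.

Call a term built from $\circ$ and $\bullet$ \emph{linear} if each of
the variables $v_1,\dots,v_n$ occurs in it exactly once and no others
occur. That identities between linear terms lift to powersets goes
back to Gautam~\cite{Gautam57}. For interchange laws, the following
statement is a case of a result of Cranch, Doherty and
Struth~\cite{CDS21}, who work with ternary relations.

\begin{proposition}\label{prop:linear}
  Let $s$ and $t$ be linear terms. Suppose that $s\le t$ holds in $Q$,
  and that $s$ and $t$ agree on all arguments from $S$ at which $s$ is
  not $\bot$. Then $s\le t$ holds in $Q^S$.
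\end{proposition}
\begin{proof}
  The two factors of any product in $s$ have no variable in common, so
  their arguments can be chosen independently. By induction on $s$,
  therefore,
  \begin{equation*}
    s(A_1,\dots,A_n)=\{s(m_1,\dots,m_n)\mid m_1\in A_1,\dots,m_n\in A_n\}
  \end{equation*}
  for all $A_i\subseteq M$. Let $A_i$ be the graph of $f_i$ and apply
  $[-]$. By Lemma~\ref{lem:image}, for $x\in S$,
  \begin{equation*}
    s(f_1,\dots,f_n)\, x=\sum_{x=s(x_1,\dots,x_n)}s(f_1\, x_1,\dots,f_n\, x_n),
  \end{equation*}
  and likewise for $t$. Every index of the supremum for $s$ is also an
  index of the supremum for $t$, and its contribution there is at
  least as large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A power series quantale is a homomorphic image of the powerset of a
semigroup of pairs. Once the identity $[AB]=[A]\cdot[B]$ is known,
every multiplicative law in the lifting theorem is the image of an
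evident law for sets. The earlier direct proof was already elementary;
the gain lies in doing its calculations with suprema once instead of
once for each law.

The method has two limits. The map $[-]$ need not preserve
intersections, which is why lattice distributivity is obtained
pointwise. Sets also forget multiplicities, so the argument as it
stands applies to suprema and not to sums in non-idempotent
semirings. Neither restriction affects Theorem~\ref{thm:lifting}.

\begin{thebibliography}{12}

\bibitem{CDS21}
J.~Cranch, S.~Doherty, and G.~Struth.
\newblock Convolution and concurrency.
\newblock arXiv:2002.02321, 2020.

\bibitem{Day70}
B.~Day.
\newblock On closed categories of functors.
\newblock In {\em Reports of the Midwest Category Seminar IV}, volume 137 of
  {\em Lecture Notes in Mathematics}, pages 1--38. Springer, 1970.

\bibitem{DHS14}
B.~Dongol, I.~J. Hayes, and G.~Struth.
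\newblock Convolution, separation and concurrency.
\newblock arXiv:1410.4235, 2014.

\bibitem{DHS16}
B.~Dongol, I.~J. Hayes, and G.~Struth.
\newblock Convolution as a unifying concept: Applications in separation logic,
  interval calculi, and concurrency.
\newblock {\em ACM Transactions on Computational Logic}, 17(3), 2016.

\bibitem{DHS21}
B.~Dongol, I.~J. Hayes, and G.~Struth.
\newblock Convolution algebras: Relational convolution, generalised modalities
  and incidence algebras.
\newblock {\em Logical Methods in Computer Science}, 17(1):13, 2021.

\bibitem{FJSZ21}
U.~Fahrenberg, C.~Johansen, G.~Struth, and K.~Ziemia\'nski.
\newblock $\ell r$-Multisemigroups and modal convolution algebras.
\newblock arXiv:2105.00188, 2021.

\bibitem{Gautam57}
N.~D. Gautam.
\newblock The validity of equations of complex algebras.
\newblock {\em Archiv f\"ur mathematische Logik und Grundlagenforschung},
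  3:117--124, 1957.

\bibitem{HWW18}
J.~Harding, C.~Walker, and E.~Walker.
\newblock The convolution algebra.
\newblock {\em Algebra Universalis}, 79, 2018. arXiv:1702.02847.

\bibitem{JT84}
A.~Joyal and M.~Tierney.
\newblock An extension of the {G}alois theory of {G}rothendieck.
\newblock {\em Memoirs of the American Mathematical Society}, 51(309), 1984.

\bibitem{Kim01}
K.~H. Kim.
\newblock On fuzzy points in semigroups.
\newblock {\em International Journal of Mathematics and Mathematical
  Sciences}, 26(11):707--712, 2001.

\bibitem{Rosenthal90}
K.~I. Rosenthal.
\newblock {\em Quantales and Their Applications}.
\newblock Longman, 1990.

\end{thebibliography}

\end{document}
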